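\documentclass[twoside,a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\mathrm{int}\,}
\newenvironment{pf}{\par\noindent{\it Proof}: }{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Contractible Bergman complete manifolds\\ without holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.} We construct complex structures on $\R^{2n}$, $n\geq 4$, with complete Bergman metric but no non-constant holomorphic function, and simply-connected manifolds with both properties in every dimension $n\geq 2$. Thus Kobayashi's question whether Bergman completeness implies holomorphic convexity has a negative answer even in the absence of topology.}

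\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$. We write $\|\alpha\|_A^2:=i^{n^2}\int_A\alpha\wedge\overline{\alpha}$ for an $(n,0)$-form $\alpha$ on a measurable subset $A$, and denote by $A^2(M)$ the Hilbert space of holomorphic $n$-forms with $\|\alpha\|_M<\infty$. Given any norm $|\cdot|$ on the canonical line at $y\in M$, we set
\[b(y):=\max\{|\alpha(y)|\,:\,\alpha\in A^2(M),\ \|\alpha\|_M\leq 1\}.\]
If $b$ has no zero, then evaluation defines a holomorphic map from $M$ to the projective space of $A^2(M)^*$. If this map is an immersion, then the pull-back of the Fubini-Study metric is the \emph{Bergman metric} of $M$, see \cite{Ko59}.

\begin{defi}
Assume that $M$ has a Bergman metric. We call $M$ \emph{Bergman complete} if this metric is complete. We say that $M$ satisfies \emph{condition {\rm (C)}} if, for every $\alpha\in A^2(M)$, the function $|\alpha|/b$ tends to $0$ at infinity.
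\end{defi}

S. Kobayashi showed that (C) implies Bergman completeness \cite{Ko59,Ko62}. Because of $|\alpha|/b\leq\|\alpha\|_M$, it is enough to check (C) on a dense subset of $A^2(M)$.

\medskip
By a theorem of H.-J. Bremermann \cite{Br}, every Bergman complete bounded domain in $\C^n$ is holomorphically convex. Kobayashi extended this to domains in Stein manifolds \cite{Ko59}. He then asked whether an arbitrary complex manifold has to be holomorphically convex if it is Bergman complete, or at least if it satisfies (C) \cite[p.~512]{Ko62}.

Both questions were recently answered in the negative by M. Xiao \cite{Xi}. He proved that certain flat disc bundles over compact curves of genus at least $5$ satisfy (C), and these bundles have only constant holomorphic functions by an argument of H. Grauert \cite{Gr}. His higher-dimensional examples are their products with polydiscs. All these manifolds are covered by a polydisc, so the failure of holomorphic convexity is caused by the fundamental group alone. This leaves open whether Kobayashi's questions have a positive answer for simply-connected manifolds, or at least for contractible ones.

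\medskip
In this paper we show that they do not.

\begin{thm}\label{t:main}
In each of the following cases there is an $n$-dimensional complex manifold $M$ which has a Bergman metric and satisfies {\rm (C)}, hence is Bergman complete.
\begin{itemize}
\item[i)] $n\geq 4$, $M$ is diffeomorphic to $\R^{2n}$ and $\OO(M)=\C$.
\item[ii)] $n=3$, $M$ is diffeomorphic to $\R^6$ and is not holomorphically convex.
\item[iii)] $n\geq 2$, $M$ is simply-connected and $\OO(M)=\C$.
\end{itemize}
\end{thm}

The manifolds in $i)$ and $ii)$ are increasing unions of strictly pseudoconvex open subsets of $\C^n$. That such unions need not be Stein was discovered by J.~E. Forn\ae ss \cite{Fo}. To get rid of holomorphic functions we follow L. Boc Thaler and F. Forstneri\v c \cite{BF}: at each step, a non-Runge embedding due to E.~F. Wold \cite{Wo08,Wo10} puts a prescribed point into the polynomial hull of a fixed compact set.

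The difficulty is that square-integrable $n$-forms have to survive this process, although on each member of the union they are functions times a fixed form. Our main observation is that Wold's embedding can be twisted along a hyperplane. The twist does not affect hulls inside the hyperplane, which is all that is needed to destroy functions. Its Jacobian, however, allows any finite-dimensional space of $n$-forms to be continued approximately to the hull, with almost no increase of the $L^2$-norm (Lemma \ref{l:thin}).

\medskip
We first collect the necessary facts on hulls. Next we carry out one step of the construction (Proposition \ref{p:step}) and pass to the limit (Theorem \ref{t:contr}). In the last section we prove $iii)$ by an independent argument, which combines Grauert's example with the Kummer construction (Theorem \ref{t:simply}).

\section{General facts on hulls}

In this section and the next one, $n\geq 3$. We write points of $\C^n=\C^2\times\C^{n-2}$ either as $(z_1,\ldots,z_n)$ or as $(x,v)$, and let the circle act by $(x,v)\mapsto(x,e^{i\theta}v)$. We set $\Omega:=dz_1\wedge\ldots\wedge dz_n$ and $|f\Omega|:=|f|$. The polynomial hull of a compact set $L$ is denoted by $\widehat{L}$.

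\begin{defi}
A non-empty compact set $Q\subset\C^n$ is \emph{admissible} if $Q=\{\rho\leq 0\}$ for a smooth, circle-invariant, strictly plurisubharmonic exhaustion function $\rho$ of $\C^n$ having $0$ as a regular value.
\end{defi}

\begin{lem}\label{l:adm}
Let $Q$ be admissible.
\begin{itemize}
\item[i)] The set $Q$ is polynomially convex and is preserved by $(x,v)\mapsto(x,\lambda v)$ for $|\lambda|\leq 1$.
\item[ii)] If $y\notin\Int Q$, then $|f(y)|/\|f\Omega\|_Q$ is unbounded as $f$ runs over the non-zero polynomials.
\end{itemize}
Moreover, every non-empty, circle-invariant, polynomially convex compact set has a basis of admissible neighbourhoods.
\end{lem}

\begin{pf}
Polynomial and plurisubharmonic hulls in $\C^n$ coincide \cite[Thm.~4.3.4]{Ho}, and the radial subharmonic function $\lambda\mapsto\rho(x,\lambda v)$ is non-decreasing in $|\lambda|$. This gives $i)$.

For $y\notin Q$, we obtain $ii)$ from the powers of a polynomial $f$ with $|f(y)|>\max_Q|f|$. For $y\in\partial Q$, strict pseudoconvexity provides a function $f$, holomorphic near $Q$, with $f(y)=1$ and $|f|<1$ on $Q\setminus\{y\}$, see \cite[Ch.~VI]{Ra}. Its powers tend to $0$ in $L^2(Q)$ and are uniform limits of polynomials on $Q$ by the Oka-Weil theorem.

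Finally, let $P$ be a set as in the last statement and $W$ an invariant open neighbourhood of $P$. By \cite[Thm.~2.6.11]{Ho} there is a smooth strictly plurisubharmonic exhaustion function which is negative on $P$ and positive outside $W$. Average it over the circle and add a small constant given by Sard's theorem.
\end{pf}

We recall the following result, which rests on an example of G. Stolzenberg \cite{St}.

\begin{thm}[Wold \cite{Wo08}]\label{t:wold}
There is an injective holomorphic map $\phi_0:\C^2\to\C^*\times\C$ whose image is Runge in $\C^*\times\C$ but not in $\C^2$.
\end{thm}

We use it in the following form, compare \cite{BF}.

\begin{lem}\label{l:wold}
Let $B\subset\C^2$ be a closed ball and $x\in\C^2\setminus B$. Then there is an injective holomorphic map $\phi:\C^2\to\C^*\times\C$, whose image is Runge in $\C^*\times\C$, such that $\phi(x)\in\widehat{\phi(B)}$.
\end{lem}

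\begin{pf}
The domain of holomorphy $\phi_0(\C^2)$ is not Runge in $\C^2$. By \cite[Thm.~4.3.3]{Ho} there is a closed ball $B_0$ centred at $0$ such that $\phi_0^{-1}(\widehat{\phi_0(B_0)})$ is unbounded. Take a point $x'\neq 0$ in that set and a complex affine similarity $A$ which maps the centre of $B$ to $0$ and $x$ to $x'$. If $|x'|$ is large, then $A(B)\supset B_0$, and we may take $\phi:=\phi_0\circ A$.
\end{pf}

Now we describe the twist. Set $O:=\{z_1\neq 0\}\subset\C^n$. By a \emph{Laurent polynomial} we mean an element $f$ of $\C[z_1^{\pm1},z_2,\ldots,z_n]$, and we then call $f\Omega$ a \emph{Laurent form}. Laurent polynomials are dense in $\OO(O)$. For an integer $a\geq 0$ let
\[\pi_a:\C^n\longrightarrow\C^n,\qquad \pi_a(z):=(z_1,\ldots,z_{n-1},z_1^az_n).\]
This map restricts to an automorphism of $O$, fixes the hyperplane $\{z_n=0\}$ pointwise, and satisfies
\begin{equation}\label{e:twist}
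\pi_a\circ\pi_{a'}=\pi_{a+a'}\qquad\textrm{and}\qquad\pi_a^*(f\Omega)=z_1^a\,(f\circ\pi_a)\,\Omega.
\end{equation}

\begin{lem}\label{l:thin}
Let $L\subset O$ be compact and $\OO(O)$-convex, and set $L_a:=\pi_a^{-1}(L)$. Then $\pi_a(\widehat{L_a})\subset\widehat{L}$. For every Laurent form $\alpha$, the form $\pi_a^*\alpha$ is polynomial for large $a$, and
\[\lim_{a\to\infty}\|\pi_a^*\alpha\|_{\widehat{L_a}\setminus L_a}=0.\]
\end{lem}

\begin{pf}
The polynomial map $\pi_1$ sends $L_{a+1}$ onto $L_a$, hence $\widehat{L_{a+1}}$ into $\widehat{L_a}$. Therefore the compact sets $R_a:=\pi_a(\widehat{L_a})$ decrease, starting from $R_0=\widehat{L}$. We claim that
\begin{equation}\label{e:inter}
\bigcap_{a}R_a\subset L\cup\{z_n=0\}.
\end{equation}
Suppose that $y$ lies in every $R_a$, with $y_n\neq 0$ and $y\notin L$. Since $y$ is in the image of $\pi_1$, we have $y\in O$. So there is a Laurent polynomial $f$ with $|f(y)|>\max_L|f|$. Fix $N$ such that $F:=z_nf^N$ satisfies $|F(y)|>\max_L|F|$. The order of the pole of $f\circ\pi_a$ along $\{z_1=0\}$ is at most that of $f$. Hence $F\circ\pi_a=z_1^az_n(f\circ\pi_a)^N$ is a polynomial for large $a$. Then $y\in R_a$ implies $|F(y)|\leq\max_{L_a}|F\circ\pi_a|=\max_L|F|$, a contradiction. This proves (\ref{e:inter}).

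By (\ref{e:twist}), there is $d$ such that $\pi_a^*\alpha$ is polynomial for all $a\geq d$. Replacing $(L,\alpha)$ by $(L_d,\pi_d^*\alpha)$, we may assume that $\alpha$ itself is polynomial, hence square-integrable on $R_0$. Since $\pi_a$ is an automorphism of $O$, whose complement has measure zero, we have $\|\pi_a^*\alpha\|_{\widehat{L_a}\setminus L_a}=\|\alpha\|_{R_a\setminus L}$. By (\ref{e:inter}), the sets $R_a\setminus L$ decrease to a set of measure zero, and the result follows.
\end{pf}

\section{Contractible manifolds with complete Bergman metric}

We call \emph{bundle embedding} a map $\Phi:\C^n\to\C^n$ of the form $\Phi(x,v)=(\phi(x),G(x)v)$, where $\phi:\C^2\to\C^2$ is injective and holomorphic and $G:\C^2\to\mathrm{GL}_{n-2}(\C)$ is holomorphic. Bundle embeddings are stable under composition and commute with the circle action.

\begin{prop}\label{p:step}
Let $Q$ be admissible and let $K\subset Q$ be a compact neighbourhood of a point $(p,0)$. Let $q=(x_0,v_0)\in Q$ with $x_0\neq p$, and assume $v_0=0$ if $n=3$. Let $V$ be a finite-dimensional space of polynomial $n$-forms and $\delta>0$.

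Then there are a bundle embedding $\Phi$, an admissible set $Q'$, a closed ball $D\subset\C^2$, a finite-dimensional space $V'$ of polynomial $n$-forms and a linear map $T:V\to V'$ with the following properties.
\begin{itemize}
\item[i)] $\Phi(Q)\cup(D\times\{0\})\subset\Int Q'$ and $\Phi(Q)\subset\Int D\times\C^{n-2}$.
\item[ii)] The point $\Phi(q)$ lies in the polynomial hull of $\Phi(K\cap(\C^2\times\C v_0))$.
\item[iii)] For all $\sigma\in V$,
\[\max_Q|\Phi^*T\sigma-\sigma|\leq\delta\|\sigma\|_Q\qquad\textrm{and}\qquad\|T\sigma\|_{Q'\setminus\Phi(Q)}\leq\delta\|\sigma\|_Q.\]
\item[iv)] For every $y\in Q'\setminus\Phi(Q)$ there is $\tau\in V'$ with $\|\tau\|_{Q'}\leq 1$ such that $|T\sigma(y)|\leq\delta\|\sigma\|_Q|\tau(y)|$ for all $\sigma\in V$.
\end{itemize}
\end{prop}

\begin{pf}
We first arrange $ii)$. By assumption there is $G_0\in\mathrm{GL}_{n-2}(\C)$ such that the last coordinate of $G_0v_0$ vanishes. Choose a closed ball $B$ centred at $p$ and $c>0$ such that $x_0\notin B$ and $B\times\{\lambda v_0:|\lambda|\leq c\}\subset K$. Let $g$ be the exponential of an affine function on $\C^2$, chosen so that $g(x_0)=1$ and $|g|\geq 1/c$ on $B$. With $\phi$ given by Lemma \ref{l:wold} for $(B,x_0)$, set
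\[\Phi_0(x,v):=(\phi(x),g(x)G_0v).\]
For $x\in B$ the point $(x,v_0/g(x))$ belongs to $K$. Hence $\Phi_0(K\cap(\C^2\times\C v_0))$ contains $\phi(B)\times\{G_0v_0\}$, whose polynomial hull contains $\Phi_0(q)=(\phi(x_0),G_0v_0)$. This set and this point lie in $\{z_n=0\}$. Therefore $ii)$ holds for each of the bundle embeddings $\pi_a^{-1}\circ\Phi_0$.

\smallskip
Next we approximate the forms. The domain $\Phi_0(\C^n)=\phi(\C^2)\times\C^{n-2}$ is Runge in $O$. Approximating a basis of $V$, we find a linear map $T_0$ from $V$ to the Laurent forms with
\[\max_Q|\Phi_0^*T_0\sigma-\sigma|\leq\delta\|\sigma\|_Q.\]
After replacing $(\Phi_0,T_0)$ by $(\pi_d^{-1}\circ\Phi_0,\pi_d^*\circ T_0)$ for a large $d$, we may assume that all the $T_0\sigma$ are polynomial. Set $L:=\Phi_0(Q)$. As $Q$ is polynomially convex and $\Phi_0(\C^n)$ is Runge in $O$, the set $L$ is $\OO(O)$-convex \cite[Thm.~4.3.3]{Ho}. Fix $C>0$ with $|T_0\sigma|\leq C\|\sigma\|_Q$ on $\widehat{L}$ for all $\sigma\in V$.

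We claim that there are finitely many Laurent polynomials $f_1,\ldots,f_m$ with
\begin{equation}\label{e:peaks}
\|f_i\Omega\|_L<1\qquad\textrm{and}\qquad\max_i|f_i|>C/\delta\quad\textrm{on }(\widehat{L}\cap O)\setminus\Int L.
\end{equation}
Indeed, a small multiple of $1/z_1$ takes care of all points with $0<|z_1|<r$, for some $r>0$. The remaining points form a compact subset of $O\setminus\Int L$. At each such point $y$, the ratio $|f(y)|/\|f\Omega\|_L$ is unbounded on the Laurent polynomials. For $y\notin L$ this follows from the $\OO(O)$-convexity of $L$, and for $y\in\partial L$ from Lemma \ref{l:adm}$.ii)$ and the Runge property. Compactness gives (\ref{e:peaks}).

\smallskip
Now we twist. For $a\geq 1$ set
\[\Phi:=\pi_a^{-1}\circ\Phi_0,\qquad T:=\pi_a^*\circ T_0,\qquad\tau_i:=\pi_a^*(f_i\Omega).\]
Then $\Phi(Q)=L_a$ and $\Phi^*T=\Phi_0^*T_0$, which gives the first inequality in $iii)$. By Lemma \ref{l:thin}, applied to the $f_i\Omega$ and to a basis of $T_0V$, we can fix $a$ so large that the $\tau_i$ are polynomial and
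\begin{equation}\label{e:strict}
\|\tau_i\|_{\widehat{L_a}}<1,\qquad\|T\sigma\|_{\widehat{L_a}\setminus L_a}\leq\frac{\delta}{2}\|\sigma\|_Q.
\end{equation}

Let $D$ be a closed ball with $\widehat{L_a}\subset\Int D\times\C^{n-2}$ and set $P:=\widehat{L_a}\cup(D\times\{0\})$. This set is circle-invariant and differs from $\widehat{L_a}$ by a set of measure zero. It is also polynomially convex. Indeed, let $y=(x,v)\notin P$. If $x\notin D$, then a polynomial in $x$ separates $y$ from $P$. Otherwise $v\neq 0$, and we use $\ell f^N$, where $\ell$ is a linear form in the last $n-2$ variables with $\ell(y)\neq 0$, the polynomial $f$ satisfies $|f(y)|>\max_{\widehat{L_a}}|f|$, and $N$ is large.

Consider the continuous function $\mu(y):=\max\{|T\sigma(y)|:\sigma\in V,\ \|\sigma\|_Q\leq 1\}$. For every $y\in P\setminus\Int L_a$ there is a polynomial form $\tau$ with
\begin{equation}\label{e:tau}
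\|\tau\|_P<1\qquad\textrm{and}\qquad\mu(y)<\delta|\tau(y)|.
\end{equation}
To see this we distinguish three cases.
\begin{itemize}
\item If $y_1=0$, then $\mu(y)=0$ by (\ref{e:twist}), and a small multiple of $\Omega$ will do.
\item If $y\in\widehat{L_a}\cap O$, then $\pi_a(y)\in(\widehat{L}\cap O)\setminus\Int L$. By (\ref{e:twist}) and (\ref{e:peaks}) we have $\mu(y)\leq C|y_1|^a<\delta|\tau_i(y)|$ for some $i$.
\item If $y\notin\widehat{L_a}$, then we take $f^N\Omega$, where $f$ is a polynomial with $|f(y)|>1>\max_{\widehat{L_a}}|f|$ and $N$ is large.
\end{itemize}
By compactness, finitely many forms $\tau$ suffice for (\ref{e:tau}) to hold at all points of an open neighbourhood $W$ of $P\setminus\Int L_a$. Let $V'$ be spanned by these forms and $TV$.

By Lemma \ref{l:adm}, the set $P$ has arbitrarily small admissible neighbourhoods $Q'\subset W\cup\Int L_a$. All of them satisfy $i)$. If $Q'$ is small enough, then the finitely many forms $\tau$ still satisfy $\|\tau\|_{Q'}\leq 1$, which gives $iv)$, and the second inequality in $iii)$ follows from (\ref{e:strict}).
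\end{pf}

We can now prove the first two statements of Theorem \ref{t:main}.

\begin{thm}\label{t:contr}
For every $n\geq 3$ there is a complex manifold $M$, diffeomorphic to $\R^{2n}$, which has a Bergman metric, satisfies {\rm (C)} and is not holomorphically convex. If $n\geq 4$, then every holomorphic function on $M$ is constant.
\end{thm}

\begin{pf}
Let $Q_0$ and $Q_1$ be the closed balls of radii $1$ and $2$ about $0\in\C^n$. Fix a sequence $(q_j)_{j\geq 1}$ of points of $Q_1$ with non-zero $x$-component. If $n\geq 4$, we take it dense in $Q_1$. If $n=3$, we take it contained and dense in $Q_1\cap\{v=0\}$. Set $\eps_j:=2^{-j-1}$, so that
\[\sum_{k\geq j}\eps_k=2\eps_j\qquad\textrm{and}\qquad\prod_{k\geq 1}(1+\eps_k)\leq 2.\]

We construct admissible sets $Q_j$, each in its own copy of $\C^n$, and bundle embeddings $\Phi_j$ with $\Phi_j(Q_j)\subset\Int Q_{j+1}$. We regard the $\Phi_j$ as inclusions and omit pull-backs from the notation. We write $\|\cdot\|_j:=\|\cdot\|_{Q_j}$, and $|\cdot|_j$ for the pointwise norm defined by the form $\Omega$ of the $j$-th copy.

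\smallskip
Assume that $Q_1,\ldots,Q_j$ have been constructed. Let $H_j$ be the closure of the polynomial forms for the norm $\|\cdot\|_j$. By Montel's theorem, the restriction from $H_j$ to the square-integrable forms on $Q_{j-1}$ is a compact operator. So, if $V_j$ is the space of polynomial forms of degree at most a sufficiently large $d_j\geq 1$, then
\begin{equation}\label{e:compact}
\|\alpha\|_{j-1}\leq\eps_j\|\alpha\|_j\qquad\textrm{for all }\alpha\in H_j\textrm{ orthogonal to }V_j.
\end{equation}
For $j\geq 2$ we also require $V_j$ to contain the space $V'$ produced at the preceding step. The function
\[b_j(y):=\max\{|\tau(y)|_j\,:\,\tau\in V_j,\ \|\tau\|_j\leq 1\}\]
is continuous and positive. We choose $\eta_j>0$ with the following two properties.
\begin{itemize}
\item[(a)] $\eta_j\leq\eps_jb_j$ on $Q_j$.
\item[(b)] Set $z_0:=1$. If $f_0,\ldots,f_n$ are holomorphic near $Q_j$ and $|f_i-z_i|\leq\eta_j\|z_i\Omega\|_j$ on $Q_j$, then $f_0$ has no zero on $Q_j$ and $(f_1/f_0,\ldots,f_n/f_0)$ is an injective immersion on $Q_{j-1}$.
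\end{itemize}
Property (b) holds for small $\eta_j$ by the Cauchy estimates, since $Q_{j-1}\subset\Int Q_j$.

Apply Proposition \ref{p:step} with $Q=Q_j$, $K=Q_0$, $q=q_j$ and $V=V_j$, the point $(p,0)$ being the centre of $Q_0$. We obtain $\Phi_j$, $Q_{j+1}$, a ball $D_{j+1}$ and a map $T_j$. If $\delta$ is small enough, then for all $\sigma\in V_j$,
\begin{align}
\|T_j\sigma-\mathbf{1}_{Q_j}\sigma\|_{j+1}&\leq\eps_j\|\sigma\|_j,\label{e:T1}\\
|T_j\sigma-\sigma|_i&\leq\eps_j\eta_i\|\sigma\|_j&&\textrm{on }Q_i,\textrm{ for }1\leq i\leq j,\label{e:T2}\\
|T_j\sigma|_{j+1}&\leq\eps_j\|\sigma\|_j\,b_{j+1}&&\textrm{on }Q_{j+1}\setminus Q_j.\label{e:T3}
\end{align}
Here (\ref{e:T3}) holds for any later choice of $V_{j+1}\supset V'$. This completes the induction. We define $M$ as the increasing union of the complex manifolds $\Int Q_j$. The $Q_j$ form an exhaustion of $M$ by compact sets.

\medskip
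We first determine the diffeomorphism type. By Proposition \ref{p:step}$.i)$, each $D_j$ is smoothly embedded in $\Int D_{j+1}$. By the disc theorem, the complex surface $Z:=\bigcup_jD_j$ is diffeomorphic to $\R^4$. The $\Phi_j$ glue the products $\Int D_j\times\C^{n-2}$ to a holomorphic vector bundle $\mathcal{E}$ over $Z$, whose total space is diffeomorphic to $\R^{2n}$. The manifold $M$ is an open neighbourhood of the zero section in $\mathcal{E}$, with star-shaped fibres by Lemma \ref{l:adm}$.i)$.

Multiply the fibrewise Euler vector field by a positive function on $M$, equal to $1$ near the zero section, so that it has bounded length for some complete Riemannian metric on $M$. Let $\Psi_t$ be its flow. For $e\in\mathcal{E}$, the point $\Psi_t(\exp(-t)\,e)$ is independent of $t$ for large $t$, and this defines a diffeomorphism from $\mathcal{E}$ onto $M$.

\medskip
Next let $f\in\OO(M)$. By the Oka-Weil theorem, $f$ is a uniform limit on $Q_{j+1}$ of polynomials of the $(j+1)$-th copy. Proposition \ref{p:step}$.ii)$ therefore gives
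\[|f(q_j)|\leq\max_{Q_0}|f|\qquad\textrm{for all }j.\]
If $n\geq 4$, then by density $|f|$ attains its maximum over $Q_1$ at an interior point, so $f$ is constant. If $n=3$, then the same inequality holds with $Q_0\cap\{v=0\}$ in place of $Q_0$, so $f$ is constant on the zero section $Z$. In both cases the holomorphic hull of a point of $Z$ contains the closed non-compact set $Z$. Hence $M$ is not holomorphically convex.

\medskip
We turn to the space $A^2(M)$. Let $\sigma\in V_j$. Set $\sigma_j:=\sigma$ and $\sigma_{k+1}:=T_k\sigma_k$ for $k\geq j$. By (\ref{e:T1}) we have $\|\sigma_k\|_k\leq 2\|\sigma\|_j$, and the forms $\mathbf{1}_{Q_k}\sigma_k$ converge in $L^2$ on $M$. By (\ref{e:T2}), the $\sigma_k$ converge uniformly on every $Q_i$. Their limit $S_j\sigma$ thus lies in $A^2(M)$. We have $S_j=S_{j+1}\circ T_j$, and summing (\ref{e:T1}) and (\ref{e:T2}) gives
\begin{align}
\|S_j\sigma\|_M&\leq 2\|\sigma\|_j,\label{e:S0}\\
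\|S_j\sigma-\mathbf{1}_{Q_j}\sigma\|_M&\leq 4\eps_j\|\sigma\|_j,\label{e:S1}\\
|S_j\sigma-\sigma|_j&\leq\eta_j\|\sigma\|_j\qquad\textrm{on }Q_j.\label{e:S2}
\end{align}
By (\ref{e:S2}) and (b), the forms $S_j(z_i\Omega)$, $0\leq i\leq n$, define an injective immersion of $Q_{j-1}$ into $\PP^n$. Since $j$ is arbitrary, $M$ has a Bergman metric.

The increasing union of the spaces $S_jV_j$ is dense in $A^2(M)$. Indeed, let $\alpha\in A^2(M)$ be orthogonal to all of them. Its restriction to $Q_j$ lies in $H_j$ by the Oka-Weil theorem. For $\sigma\in V_j$, inequality (\ref{e:S1}) yields
\[|\langle\alpha,\sigma\rangle_{Q_j}|=|\langle\alpha,\mathbf{1}_{Q_j}\sigma-S_j\sigma\rangle_M|\leq 4\eps_j\|\alpha\|_M\|\sigma\|_j.\]
So the orthogonal projection of $\alpha|_{Q_j}$ onto $V_j$ has norm at most $4\eps_j\|\alpha\|_M$. Applying (\ref{e:compact}) to the other component, we get $\|\alpha\|_{j-1}\leq 5\eps_j\|\alpha\|_M$. Letting $j\to\infty$ shows $\alpha=0$.

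\medskip
It remains to check (C) on that union. Let $y\in Q_{j+1}\setminus Q_j$, and use the norm $|\cdot|_{j+1}$ at $y$. Take $\tau\in V_{j+1}$ realizing $b_{j+1}(y)$. Then (\ref{e:S0}), (\ref{e:S2}) and (a), applied to $S_{j+1}\tau$, show
\[b(y)\geq\frac{1}{2}\big(b_{j+1}(y)-\eta_{j+1}\big)\geq\frac{1}{3}b_{j+1}(y).\]
For $\sigma\in V_j$, we deduce from $S_j\sigma=S_{j+1}T_j\sigma$, (\ref{e:S2}), (\ref{e:T3}) and (a) that
\[|S_j\sigma(y)|\leq|T_j\sigma(y)|+2\eta_{j+1}\|\sigma\|_j\leq 2\eps_j\|\sigma\|_j\,b_{j+1}(y)\leq 6\eps_j\|\sigma\|_j\,b(y).\]
Finally, fix $i$ and $\sigma\in V_i$. For $j\geq i$ we have $S_i\sigma=S_j\sigma_j$ with $\|\sigma_j\|_j\leq 2\|\sigma\|_i$. Hence $|S_i\sigma|/b\leq 12\eps_j\|\sigma\|_i$ on $Q_{j+1}\setminus Q_j$, so that $|S_i\sigma|/b$ tends to $0$ at infinity. This proves (C).
\end{pf}

\begin{rem}
{\rm Every compact subset of $M$ has a neighbourhood which embeds into $\C^n$. In particular $M$ contains no compact curve, in contrast with the disc bundles of \cite{Xi}. Theorem \ref{t:contr} also shows that Bremermann's theorem does not extend from bounded domains to their increasing unions.}
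\end{rem}

\section{Simply-connected examples in all dimensions}

The twist of the preceding sections needs at least one dimension besides the two used by Wold's embedding. In this section we give a different construction, which includes surfaces and yields domains in projective manifolds.

Let $\Lambda\subset\C$ be a lattice and $\chi:\Lambda\to\mathrm{U}(1)$ a character with infinite image. Let $\Sigma$ be the quotient of $\C\times\PP^1$ by the action $\lambda\cdot(z,w):=(z+\lambda,\chi(\lambda)w)$ of $\Lambda$. It is a ruled surface over an elliptic curve. The involution $(z,w)\mapsto(-z,1/w)$ of $\Sigma$ has eight fixed points, all in $\{|w|=1\}$. Blowing them up and dividing by the involution, we obtain a smooth projective surface $S$.

The function $h:=|\log|w||$ descends to a continuous map $S\to[0,\infty]$. The set $\{h>0\}$ is identified with $\{|w|>1\}\subset\Sigma$. In particular $E:=\{h=\infty\}$ is a smooth curve and $h$ is pluriharmonic on $\{0<h<\infty\}$. For $R>2$ we set $U_R:=\{h<R\}$.

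\begin{lem}\label{l:kummer}
The surface $S\setminus E$ is simply-connected, and $\OO(U_R)=\C$.
\end{lem}

\begin{pf}
The quotient $(\C\times\C^*)/\Lambda$ is an abelian Lie group $\C^2/\Gamma$, on which the involution acts by $-1$. The group $\Gamma\rtimes\{\pm1\}$ is generated by point reflections, so the quotient of $\C^2$ by this group is simply-connected \cite{Ar}. We obtain $S\setminus E$ from that quotient by replacing eight cones over $\R\PP^3$ with disc bundles over $S^2$. By van Kampen's theorem this does not change the fundamental group.

For the second statement we argue as in \cite{Gr}. A holomorphic function on $U_R$ lifts to a $\Lambda$-invariant one on $\C\times\{e^{-R}<|w|<e^R\}$. The coefficients of its Laurent series $\sum_ka_k(z)w^k$ satisfy $a_k(z+\lambda)\chi(\lambda)^k=a_k(z)$. They are therefore bounded, hence constant, hence zero for $k\neq 0$.
\end{pf}

We fix a K\"ahler form $\omega$ on $S$. From now on, $C$ denotes positive constants which do not depend on the point under consideration.

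\begin{lem}\label{l:peak}
There is an ample Hermitian line bundle $\mathcal{L}$ on $S$ with the following property. For each $R>2$ and each $s\in U_R$ with $\delta:=R-h(s)$ small enough, there is a holomorphic section $\theta$ of $K_S\otimes\mathcal{L}$ over $U_R$ with
\[\int_{U_R}|\theta|^2\omega^2\leq C\qquad\textrm{and}\qquad|\theta(s)|\geq\frac{1}{\delta}.\]
The constant $C$ may depend on $R$.
\end{lem}

\begin{pf}
Using a finite atlas of $S$ and cut-off functions, we find functions $\varphi_s\leq 0$, $s\in S$, with the following properties. Each $\varphi_s$ is smooth away from $s$, the difference $\varphi_s-4\log\mathrm{dist}(\cdot,s)$ is bounded uniformly in $s$, and $i\partial\overline{\partial}\varphi_s\geq-C_0\omega$ with $C_0$ independent of $s$. Choose $\mathcal{L}$ with curvature at least $(C_0+1)\omega$.

The manifold $U_R$ is weakly pseudoconvex. Indeed, $\kappa\circ h$ is a smooth plurisubharmonic exhaustion function if $\kappa$ is smooth and convex, vanishes on $[0,1]$ and tends to $\infty$ at $R$. So the H\"ormander-Demailly estimate \cite[Ch.~5]{De} applies: for every $\overline{\partial}$-closed $\mathcal{L}$-valued $(2,1)$-form $\beta$ on $U_R$ there is $u$ with $\overline{\partial}u=\beta$ and $\int|u|^2e^{-\varphi_s}\leq\int|\beta|^2e^{-\varphi_s}$, provided the right-hand side is finite.

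On a bidisc of fixed radius about $s$ we use the coordinates $z-z(s)$ and $t:=\log(w/w(s))$, in which $U_R=\{\mathrm{Re}\,t<\delta\}$. Let $e$ be a holomorphic frame of $K_S\otimes\mathcal{L}$ there, with $1\leq|e|\leq C$. Let $\vartheta$ be a fixed cut-off function on the bidisc, equal to $1$ near its centre. The function $f(t):=4\delta/(t-2\delta)^2$ satisfies $f(0)=1/\delta$, and its $L^2$-norm on $\{\mathrm{Re}\,t<\delta\}$ does not depend on $\delta$.

Solve $\overline{\partial}u=\overline{\partial}(\vartheta fe)$ as above. The weight $e^{-\varphi_s}$ is uniformly bounded on the support of $d\vartheta$, so $\int|u|^2\leq\int|u|^2e^{-\varphi_s}\leq C$. Moreover $u$ is holomorphic near $s$, where the weight is not integrable, so $u(s)=0$. We may take $\theta:=\vartheta fe-u$.
\end{pf}

\begin{thm}\label{t:simply}
For every $n\geq 2$ there is a simply-connected domain $M$ with smooth Levi-flat boundary in an $n$-dimensional projective manifold, such that $M$ has a Bergman metric, satisfies {\rm (C)} and has only constant holomorphic functions.
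\end{thm}

\begin{pf}
Set $Y:=S\times\PP^{n-1}$ and let $p:Y\to S$ be the projection. Choose a very ample line bundle $\mathcal{A}$ on $Y$ such that both $K_Y\otimes\mathcal{A}$ and
\[\mathcal{F}:=K_Y\otimes\mathcal{A}\otimes p^*(K_S\otimes\mathcal{L})^{-1}\]
are very ample. Let $X$ be a generic member of $|\mathcal{A}|$. It is smooth, transverse to $E\times\PP^{n-1}$, and meets every fibre of $p$. By adjunction, $K_X=(p^*(K_S\otimes\mathcal{L})\otimes\mathcal{F})|_X$ is very ample. We fix smooth Hermitian metrics on $X$ and $\mathcal{F}$.

We use the Lefschetz theorem in the following form \cite[Part~II, Sec.~1.2]{GM}: a generic hyperplane section of a smooth connected quasi-projective variety of dimension at least $3$ is connected and has the same fundamental group. Applied to $(S\setminus E)\times\PP^{n-1}$, it shows with Lemma \ref{l:kummer} that $X^*:=X\setminus p^{-1}(E)$ is simply-connected.

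By transversality, the local defining functions $1/w$ of $E$ pull back to submersions on $X$ near $X\cap p^{-1}(E)$. So there is $R>2$ such that the local branches of $\log w$ pull back to submersions on $X^*\cap\{h\circ p\geq R-1\}$. Set
\[M:=X\cap p^{-1}(U_R).\]
The proper function $h\circ p$ on $X^*$ has no critical value in $[R-1,\infty)$. Hence $M$ is diffeomorphic to $X^*$. Near each boundary point of $M$ there are holomorphic coordinates $(t,\zeta_2,\ldots,\zeta_n)$ with $t=\log w\circ p$, in which $M=\{\mathrm{Re}\,t<R\}$. In particular the boundary is smooth and Levi-flat. Since $H^0(X,K_X)\subset A^2(M)$, the manifold $M$ has a Bergman metric.

\smallskip
Let $f\in\OO(M)$. The map $p:M\to U_R$ is proper and surjective, so $f$ takes finitely many values on each fibre. The image of $(p,f)$ is thus an irreducible analytic subset of $U_R\times\C$ which is finite over $U_R$. It follows that $f$ is a root of a monic polynomial with coefficients in $\OO(U_R)=\C$. Hence $f$ is constant.

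\smallskip
To prove (C), we first note that every holomorphic section $\theta$ of $K_S\otimes\mathcal{L}$ over $U_R$ satisfies
\begin{equation}\label{e:pull}
\int_M|p^*\theta|^2\,dV_X\leq C\int_{U_R}|\theta|^2\omega^2.
\end{equation}
Over a compact subset of $U_R$ this follows from the mean value inequality. In one of finitely many boundary charts as above, apply the mean value inequality in the variable $z$ alone. It bounds $|p^*\theta|^2(t,\zeta)$ by $C\int_\Delta|\theta(z,t)|^2\,dA(z)$, where $\Delta$ is a disc depending only on the chart. Integration over $(t,\zeta)$ gives (\ref{e:pull}).

Let $y\in M$ be close to the boundary and $\delta:=R-h(p(y))$. Take $\theta$ from Lemma \ref{l:peak} for $s=p(y)$. As $\mathcal{F}$ is globally generated, it has a section $\varsigma$ with $|\varsigma|\leq C$ and $|\varsigma(y)|\geq 1$. By (\ref{e:pull}), the $n$-form $p^*\theta\otimes\varsigma$ has norm at most $C$ in $A^2(M)$. Therefore
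\[b(y)\geq\frac{1}{C\delta}.\]
On the other hand, consider the polydisc about $y$ of radius $\delta$ in $t$ and of a fixed radius in $\zeta$. It lies in $M_\delta:=M\cap\{h\circ p>R-2\delta\}$. For $\alpha\in A^2(M)$, the mean value inequality on this polydisc gives $|\alpha(y)|\leq C\delta^{-1}\|\alpha\|_{M_\delta}$. Hence $|\alpha(y)|/b(y)\leq C\|\alpha\|_{M_\delta}$, which tends to $0$ with $\delta$. This proves (C) and completes the proof of Theorem \ref{t:main}.
\end{pf}

Our methods leave two low-dimensional questions open. We do not know whether a contractible Bergman complete surface has to be holomorphically convex, nor whether a contractible Bergman complete threefold has to carry a non-constant holomorphic function.

\end{document}
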